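\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\title[Minimality of the ball for charged droplets]{A short proof of the minimality of the ball for Debye--H\"uckel charged droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

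\begin{document}

\begin{abstract}
Mukoseeva and Vescovo proved that the ball is the only minimizer of the Debye--H\"uckel-type free energy of Muratov and Novaga when the charge is small. We give a short proof which uses neither regularity of minimizers nor shape derivatives. By testing the dual problem with one explicit function, we show that the electrostatic energy gained by any set over the ball is at most a constant times its isoperimetric deficit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and description of the model}
The shape of a charged droplet results from a competition between surface tension, which favours the ball, and electrostatic repulsion, which opposes it. In the classical model the droplet is a perfect conductor, and the minimization problem is ill-posed for every positive charge \cite{GNR}. Muratov and Novaga \cite{MN} restored well-posedness by accounting for the entropy of the free ions. We recall their model in the notation of \cite{DPHV,MV}.

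Let $n\ge3$, and let $D^1(\R^n)$ be the completion of $C_c^\infty(\R^n)$ in the norm $\|\nabla\cdot\|_{L^2}$, regarded as a subspace of $L^{2n/(n-2)}(\R^n)$. A droplet is a set $E\subset\R^n$ of finite measure. The permittivity is $a_E:=\beta\1_E+\1_{E^c}$, and the admissible pairs of potential and charge density are
\[
\A(E):=\Big\{(u,\rho)\in D^1(\R^n)\times L^2(\R^n):\ -\Div(a_E\nabla u)=\rho,\ \ \rho\1_{E^c}=0,\ \int\rho=1\Big\},
\]
where the equation is understood in distributions. Given $K>0$ and a total charge $Q>0$, set
\[
\G(E):=\inf_{(u,\rho)\in\A(E)}\Big\{\int_{\R^n}a_E|\nabla u|^2+K\int_E\rho^2\Big\},
\qquad \F(E):=P(E)+Q^2\G(E),
\]
where $P$ is the De Giorgi perimeter. Writing $B:=B_1$ for the unit ball centred at the origin, we consider the problem
\begin{equation}\label{e:problem}\tag{$\mathcal P_{\beta,K,Q,R}$}
\min\big\{\F(E):\ |E|=|B|,\ E\subset B_R\big\}.
\end{equation}
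Sets which differ by a null set are identified.

\subsection{Main results}
We give a new proof of the following theorem. For $\beta>1$, which is the physical case, the theorem and its corollary are due to Mukoseeva and Vescovo \cite[Theorem 1.1 and Corollary 1.2]{MV}.

\begin{theorem}\label{t:main}
Let $n\ge3$, $K>0$ and $\beta>0$. There is $Q_0=Q_0(n,\beta,K)>0$ such that, for all $Q<Q_0$ and all $R\ge1$, the minimizers of \eqref{e:problem} are exactly the balls of radius $1$ contained in $B_R$.
\end{theorem}

\begin{corollary}\label{c:Rn}
For $Q<Q_0$ the infimum of $\F$ among all sets $E\subset\R^n$ with $|E|=|B|$ is attained, and the minimizers are exactly the balls of radius $1$.
\end{corollary}

Both statements follow at once from an inequality in which $Q$ and $R$ do not appear.

\begin{theorem}\label{t:ineq}
Let $n\ge3$, $K>0$ and $\beta>0$. There is $C_0=C_0(n,\beta,K)>0$ such that every set $E\subset\R^n$ of finite perimeter with $|E|=|B|$ satisfies
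\[
\G(B)-\G(E)\le C_0\big(P(E)-P(B)\big).
\]
\end{theorem}

\subsection{Strategy of the proof and structure of the paper}
The proof in \cite{MV} follows the selection principle of Cicalese and Leonardi \cite{CL}. It starts from the partial regularity theory of De Philippis, Hirsch and Vescovo \cite{DPHV}, improves it to show that minimizers are nearly spherical of class $C^{2,\vartheta}$, and then bounds the second shape derivative of $\G$ through estimates for transmission problems. None of these steps is needed here.

We follow instead the scheme used by Julin \cite{J} for Gamow's model: we compare an arbitrary set directly with the ball, by means of the strong isoperimetric inequality of Fusco and Julin \cite{FJ}. The obstacle in the present model is the jump of the permittivity. As in \cite[Section 7]{MV}, duality turns every trial potential into a lower bound for $\G(E)$. However, the potential of the ball has its kink on $\partial B$ rather than on $\partial E$, and using it produces an error of order $|E\Delta B|$, which the isoperimetric deficit does not control. To move the kink we need a function whose gradient is close to $(\1_B-\1_E)\,x$. The new point is that
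\[
x\cdot\nabla\zeta,\qquad\text{where $\zeta$ is the Newtonian potential of a truncation of $\1_E-\1_B$,}
\]
does this for every set of finite perimeter. The reason is that rotations commute with the Laplacian, and the rotational derivatives of $\1_E$ only see the non-radial part of the normal to $E$.

Section \ref{s:prelim} collects the geometric facts. In Section \ref{s:proof} we prove the main results assuming Lemma \ref{l:corrector}, which provides the function just described and is proved in Section \ref{s:corrector}. Appendix \ref{s:app} may be skipped by a reader who accepts \cite{FJ}. There we derive the form of the Fusco--Julin inequality that we use from the ordinary quantitative isoperimetric inequality \cite{FMP}, which is also an ingredient of \cite{MV}. With the appendix, the argument does not depend on any regularity theory for minimizers, even through its references.

\section{Notation and preliminary results}\label{s:prelim}

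From now on $E$ is a set of finite perimeter with $|E|=|B|$, reduced boundary $\partial^*E$ and outer normal $\nu$. Integrals over $\partial^*E$ are taken with respect to $\Hf^{n-1}$, and integrals with no domain are over $\R^n$. The letter $C$ denotes constants depending only on $n$, $\beta$ and $K$.

\begin{notation}
We set
\[
f:=\1_E-\1_B,\qquad d(x):=\min\big\{\big||x|-1\big|,1\big\},\qquad X(x):=\frac{2x}{1+|x|^2},
\]
and measure the distance of $E$ from $B$ by
\[
\delta:=P(E)-P(B),\qquad \m:=\int_{E\Delta B}d,\qquad \e:=\int_{\partial^*E}(1-\nu\cdot X).
\]
We write $\Gamma(x):=|x|^{2-n}/\big((n-2)P(B)\big)$ for the fundamental solution of $-\Delta$.
\end{notation}

Note that $|X|\le1$, and that $X(x)=x$ on $\partial B$. The excess $\e$ is a variant of those used by Fusco and Julin \cite{FJ} and by Hensel and Laux \cite{HL}.

A bounded Lipschitz function or vector field $q$ which vanishes on $\partial B$ satisfies $|q|\le C_q\,d$. Since $\int f=0$, we obtain two estimates that will be used repeatedly. For bounded Lipschitz $q$,
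\begin{align}
\int|f||q|&\le C_q\,\m&&\text{if $q=0$ on $\partial B$},\label{e:vanish}\\
\Big|\int fq\Big|&\le C_q\,\m&&\text{if $q$ is constant on $\partial B$}.\label{e:radial}
\end{align}
We apply them only to functions $q$ which do not depend on $E$.

\begin{proposition}[Closeness to the ball, \cite{FJ}]\label{p:close}
After a translation of $E$, we have $\m\le C\delta$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1]{FJ}, after a translation, $\int_{\partial^*E}(1-\nu\cdot x/|x|)\le C(n)\,\delta$. By the divergence theorem and $\int f=0$, the left-hand side equals
\[
\delta-(n-1)\int\frac{f}{|x|}=\delta+(n-1)\int_{E\Delta B}\Big|1-\frac1{|x|}\Big|\ \ge\ \frac{n-1}2\,\m .
\]
A proof independent of \cite{FJ} is given in Appendix \ref{s:app}.
\end{proof}

The next lemma gives a trace inequality on $\partial^*E$ which requires no density estimates.

\begin{lemma}\label{l:excess}
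We have
\begin{equation}\label{e:excess}
\frac12\int_{\partial^*E}|\nu-X|^2\le\e\le\delta+C\m,
\end{equation}
and, for every $\chi\in C_c^\infty(\R^n)$,
\begin{equation}\label{e:trace}
\int_{\partial^*E}\chi^2\le C\|\nabla\chi\|_{L^2}^2+\|\chi\|_{L^\infty}^2\,\e .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{e:excess} holds because $|X|\le1$. The divergence theorem on $E$ and on $B$ gives $\e=\delta-\int f\Div X$. Since $\Div X$ is bounded, Lipschitz and radial, the second inequality follows from \eqref{e:radial}. Finally,
\[
\int_{\partial^*E}\chi^2=\int_E\Div(\chi^2X)+\int_{\partial^*E}\chi^2(1-\nu\cdot X)
\le C\int_E\big(\chi^2+|\nabla\chi|^2\big)+\|\chi\|_{L^\infty}^2\,\e,
\]
and $\int_E\chi^2\le C|E|^{2/n}\|\nabla\chi\|_{L^2}^2$ by the H\"older and Sobolev inequalities.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{The potential of the ball}
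The function
\[
\omega(x):=\int_{\partial B}\exp\big(x\cdot\theta/\sqrt{\beta K}\big)\,d\Hf^{n-1}(\theta)
\]
is smooth, positive and radial, and it solves $\beta K\Delta\omega=\omega$. Define
\[
\rho_0:=\frac{\omega\1_B}{\int_B\omega},\qquad
u_0:=\begin{cases}\lambda-K\rho_0&\text{in }B,\\ \Gamma&\text{in }B^c,\end{cases}
\qquad V:=a_B\nabla u_0,\qquad h:=\frac{\lambda-u_0}{K},
\]
where the constant $\lambda$ is chosen so that $u_0$ is continuous. Then $u_0\in D^1(\R^n)$, the function $h$ is bounded, Lipschitz and radial, and $\rho_0=h\1_B$.

In $B$ we have $-\Div V=\beta K\Delta\rho_0=\rho_0$. As $V$ is radial and $\int\rho_0=1$, the inner trace of $V$ on $\partial B$ is $-x/P(B)$. This is also the value of $\nabla\Gamma$ there. Hence $V$ is bounded and Lipschitz on $\R^n$, and
\begin{equation}\label{e:V}
-\Div V=h\1_B\quad\text{in }\R^n,\qquad V=-X/P(B)\quad\text{on }\partial B.
\end{equation}
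In particular $(u_0,\rho_0)\in\A(B)$. Testing the equation with $u_0$ gives
\begin{equation}\label{e:ball}
\G(B)\le\int a_B|\nabla u_0|^2+K\int_Bh^2=\int\rho_0(u_0+K\rho_0)=\lambda .
\end{equation}

\subsection{Changing the minimization problem}
Put $\kappa:=1-1/\beta$, so that $1/a_B-1/a_E=\kappa f$.

\begin{lemma}\label{l:dual}
For every $w\in D^1(\R^n)$,
\begin{equation}\label{e:dual}
\G(B)-\G(E)\le\int f\big(\kappa|V|^2+Kh^2\big)+\int a_E|\nabla w+\kappa fV|^2-2\int fhw+\frac1K\int_Ew^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi:=u_0+w$ and $(u,\rho)\in\A(E)$. Since $\rho\in L^{2n/(n+2)}$, we may test the equation for $u$ with $\psi$. Therefore
\begin{align*}
\int a_E|\nabla u|^2&\ge2\int a_E\nabla u\cdot\nabla\psi-\int a_E|\nabla\psi|^2=2\int\rho\psi-\int a_E|\nabla\psi|^2,\\
K\int_E\rho^2&\ge2\int\rho(\lambda-\psi)-\frac1K\int_E(\lambda-\psi)^2 .
\end{align*}
Adding these inequalities and using $\int\rho=1$, we get
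\begin{equation}\label{e:weakdual}
\G(E)\ge2\lambda-\int a_E|\nabla\psi|^2-\frac1K\int_E(\lambda-\psi)^2 .
\end{equation}
Now $\nabla\psi-V/a_E=\nabla w+\kappa fV$. Completing the square and using \eqref{e:V},
\begin{align*}
\int a_E|\nabla\psi|^2&=\int a_E|\nabla w+\kappa fV|^2+2\int V\cdot\nabla\psi-\int\frac{|V|^2}{a_E}\\
&=\int a_E|\nabla w+\kappa fV|^2+\int a_B|\nabla u_0|^2+2\int_Bhw+\kappa\int f|V|^2 .
\end{align*}
Since $\lambda-\psi=Kh-w$, we also have
\[
\frac1K\int_E(\lambda-\psi)^2=K\int_Bh^2+K\int fh^2-2\int_Ehw+\frac1K\int_Ew^2 .
\]
By \eqref{e:ball}, the sum of the last two expressions is $\lambda$ plus the right-hand side of \eqref{e:dual}. We conclude by \eqref{e:weakdual} and $\G(B)\le\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
The function $w$ will be a multiple of the one given by the following lemma, whose proof is in Section \ref{s:corrector}.

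\begin{lemma}\label{l:corrector}
There is $\varphi\in D^1(\R^n)$ such that $\|\varphi\|_{L^\infty}\le C$ and
\[
\int|\nabla\varphi+fX|^2+\int_E\varphi^2+\Big|\int f\varphi\Big|\le C(\delta+\m).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:ineq}]
Both $P$ and $\G$ are invariant under translations, so by Proposition \ref{p:close} we may assume $\m\le C\delta$. Take $w:=t\varphi$ in \eqref{e:dual}, with $t:=-\kappa/P(B)$. We check that each of the four terms is at most $C(\delta+\m)$.

The first term is bounded by \eqref{e:radial}. For the second, write
\[
\nabla w+\kappa fV=t(\nabla\varphi+fX)+\kappa f\big(V+X/P(B)\big).
\]
The first summand is controlled by Lemma \ref{l:corrector}. The second is controlled by \eqref{e:vanish}, because $|V+X/P(B)|^2$ is bounded, Lipschitz and zero on $\partial B$. For the third term, let $h_1$ be the value of $h$ on $\partial B$. Then
\[
\Big|\int fh\varphi\Big|\le|h_1|\Big|\int f\varphi\Big|+\|\varphi\|_{L^\infty}\int|f||h-h_1|\le C(\delta+\m)
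\]
by Lemma \ref{l:corrector} and \eqref{e:vanish}. The fourth term is bounded directly by Lemma \ref{l:corrector}. Thus $\G(B)-\G(E)\le C(\delta+\m)\le C_0\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} and Corollary \ref{c:Rn}]
Let $Q_0:=C_0^{-1/2}$ and $Q<Q_0$. Sets of infinite perimeter have infinite energy. For all other sets with $|E|=|B|$, Theorem \ref{t:ineq} gives
\[
\F(E)-\F(B)\ge\big(1-Q^2/Q_0^2\big)\big(P(E)-P(B)\big).
\]
By the isoperimetric inequality, the right-hand side is positive unless $E$ is a ball of radius $1$. All such balls have the same energy, and $B\subset B_R$ for $R\ge1$.
\end{proof}

\section{Proof of Lemma \ref{l:corrector}}\label{s:corrector}

Fix a radial function $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B$. Set
\[
g:=\eta f=\eta\1_E-\1_B,\qquad\zeta:=\Gamma*g,
\]
and
\[
\varphi:=x\cdot\nabla\zeta,\qquad A_{ij}:=x_j\partial_i\zeta-x_i\partial_j\zeta\quad(1\le i,j\le n).
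\]
Since $|g|\le\1_{B_2}$, the Newtonian potential $\zeta$ belongs to $C^1\cap W^{2,2}_{\rm loc}$ and solves $-\Delta\zeta=g$. Moreover $|\nabla\zeta|\le C(1+|x|)^{1-n}$ on $\R^n$, and $|\nabla^2\zeta|\le C|x|^{-n}$ for $|x|\ge3$. As $n\ge3$, the functions $\varphi$ and $A_{ij}$ belong to $D^1(\R^n)$, and they are bounded by $C$.

\medskip
\noindent\textbf{Step 1:} $\int|\nabla\zeta|^2\le C\m$.
Write $I(v):=\iint\Gamma(x-y)v(x)v(y)\,dx\,dy$, so that $\int|\nabla\zeta|^2=I(g)$. By Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}, the ball maximizes $I(\1_F)$ among sets $F$ of given measure. Hence
\[
I(\1_B)\ge I(\1_E)\ge I(\eta\1_E)=I(\1_B)+2\int f\,\eta\,(\Gamma*\1_B)+I(g).
\]
The function $\eta\,(\Gamma*\1_B)$ is bounded, Lipschitz and radial, so $I(g)\le C\m$ by \eqref{e:radial}.

\medskip
\noindent\textbf{Step 2:} $\int|\nabla A_{ij}|^2\le C\e$.
Let $Y:=x_je_i-x_ie_j$ and $L:=Y\cdot\nabla$, so that $A_{ij}=L\zeta$. The field $Y$ is divergence-free and tangent to the spheres centred at the origin, and $L$ commutes with $\Delta$. Thus $-\Delta A_{ij}=Lg$ in distributions, and $L\eta=0$. For $\chi\in C_c^\infty(\R^n)$ we obtain
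\[
\int\nabla A_{ij}\cdot\nabla\chi=-\int g\,L\chi=-\int f\Div(\eta\chi Y)=-\int_{\partial^*E}\eta\chi\,Y\cdot(\nu-X).
\]
In the last equality we used $Y\cdot X=0$, which also shows that $\partial B$ gives no contribution. Since $|\eta Y|\le2$, the Cauchy--Schwarz inequality and Lemma \ref{l:excess} yield
\[
\int\nabla A_{ij}\cdot\nabla\chi\le C\,\e^{1/2}\big(\|\nabla\chi\|_{L^2}^2+\|\chi\|_{L^\infty}^2\,\e\big)^{1/2}.
\]
By cutting off and mollifying, we can let $\chi\to A_{ij}$ in $D^1(\R^n)$ with $\|\chi\|_{L^\infty}\le\|A_{ij}\|_{L^\infty}\le C$. This gives
\[
\|\nabla A_{ij}\|_{L^2}^2\le C\,\e^{1/2}\big(\|\nabla A_{ij}\|_{L^2}^2+\e\big)^{1/2},
\]
and the claim follows from Young's inequality.

\medskip
\noindent\textbf{Step 3:} conclusion.
Differentiating the definitions of $A_{ij}$ and $\varphi$, we find
\[
\sum_j\partial_jA_{ij}=(n-1)\partial_i\zeta+x\cdot\nabla\partial_i\zeta-x_i\Delta\zeta=\partial_i\varphi+(n-2)\partial_i\zeta+gx_i .
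\]
Hence $\int|\nabla\varphi+gx|^2\le C(\e+\m)$ by Steps 1 and 2. The field $X-\eta x$ vanishes on $\partial B$, so $\int|fX-gx|^2\le C\m$ by \eqref{e:vanish}. Together with \eqref{e:excess}, this shows that
\[
\int|\nabla\varphi+fX|^2\le C(\delta+\m).
\]
Next, $d=1$ outside $B_2$, so $|E\setminus B_2|\le\m$. By Step 1,
\[
\int_E\varphi^2\le4\int_{B_2}|\nabla\zeta|^2+\|\varphi\|_{L^\infty}^2|E\setminus B_2|\le C\m .
\]
Finally, $\nabla\Gamma$ is odd and $z\cdot\nabla\Gamma(z)=(2-n)\Gamma(z)$. Symmetrizing in $x$ and $y$ gives the Rellich--Pohozaev identity
\[
\int g\varphi=\iint g(x)g(y)\,x\cdot\nabla\Gamma(x-y)\,dx\,dy=\frac{2-n}2\,I(g).
\]
By Step 1 and \eqref{e:vanish},
\[
\Big|\int f\varphi\Big|\le\frac{n-2}2\,I(g)+\|\varphi\|_{L^\infty}\int|f|(1-\eta)\le C\m .
\]
This proves Lemma \ref{l:corrector}.\qed

\appendix
\section{Closeness to the ball}\label{s:app}

Let $\alpha:=|E\Delta B|$. The quantitative isoperimetric inequality states that $\alpha^2\le C(n)\,\delta$ after a translation of $E$. It is proved by symmetrization in \cite[Theorem 1.1]{FMP} and by mass transport in \cite{FiMP}. Proposition \ref{p:close} therefore also follows from the next lemma. A different proof of the Fusco--Julin inequality without regularity theory, which also uses slicing and does not assume \cite{FMP}, is due to Hensel and Laux \cite{HL}.

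\begin{lemma}
We have $\m\le C(\delta+\alpha^2)$.
\end{lemma}

\begin{proof}
Approximating $E$ in volume and perimeter \cite[Chapter 13]{Maggi} and rescaling, we may assume that $E$ is open, bounded and smooth. Since $\m\le\alpha$, we may also assume $\alpha\le\alpha_0$, where $\alpha_0=\alpha_0(n)\le|B_{1/2}|/2$ is chosen below. Write $\theta:=x/|x|$ and $\nu^\tau:=\nu-(\nu\cdot\theta)\theta$. The field $X$ is a nonnegative multiple of $\theta$, and $1-|X|=(|x|-1)^2/(1+|x|^2)\ge d^2/5$. Each of the three terms in
\begin{equation}\label{e:coercive}
\int_{\partial E}\big(d^2+|\nu^\tau|^2+(\nu\cdot\theta)_-\big)\le C\e
\end{equation}
is therefore bounded pointwise by $C(1-\nu\cdot X)$, which proves \eqref{e:coercive}.

\medskip
\noindent\textbf{Step 1:} away from the unit sphere.
By \eqref{e:coercive}, $P(E;\{d>1/2\})\le C\e$. The relative isoperimetric inequalities in $B_{1/2}$ and in the exterior of $B_{3/2}$ give
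\begin{equation}\label{e:far}
|B_{1/2}\setminus E|+|E\setminus B_{3/2}|\le C\alpha^{1/n}\e .
\end{equation}
(The exterior inequality follows from the usual one: the divergence theorem for $\theta$ on $E\setminus B_s$ shows that $P(E\setminus B_s)\le2P(E;\{|x|>s\})$ for a.e.\ $s$.)

\medskip
\noindent\textbf{Step 2:} near the unit sphere.
For $1/2<r<3/2$ let
\[
E_r:=\{\theta\in\partial B:\ r\theta\in E\},\qquad
\sigma(r):=\begin{cases}\Hf^{n-1}(\partial B\setminus E_r)&\text{if }r<1,\\ \Hf^{n-1}(E_r)&\text{if }r>1.\end{cases}
\]
Let $p(r)$ be the perimeter of $E_r$ in $\partial B$; by Sard's theorem $E_r$ is smooth for a.e.\ $r$. Fix $0<\eps<P(B)/2$. Where $\sigma\le\eps$, the isoperimetric inequality on the sphere gives $\sigma^{(n-2)/(n-1)}\le Cp$. Elsewhere $\sigma\le\sigma^2/\eps$. In both cases
\begin{equation}\label{e:sphere}
\sigma\le C\eps^{1/(n-1)}p+\sigma^2/\eps .
\end{equation}
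The coarea formula on $\partial E$ and \eqref{e:coercive} give
\begin{equation}\label{e:p}
\int_{1/2}^{3/2}|r-1|\,p(r)\,dr\le C\int_{\partial E}d\,|\nu^\tau|\le C\e .
\end{equation}
For a.e.\ $r_1<r_2$ in $(1/2,3/2)$, the divergence theorem for $x/|x|^n$ and \eqref{e:coercive} give
\[
\Hf^{n-1}(E_{r_2})-\Hf^{n-1}(E_{r_1})=-\int_{\partial E\cap\{r_1<|x|<r_2\}}\frac{\nu\cdot\theta}{|x|^{n-1}}\le C\e .
\]
Thus, for a.e.\ $r$, we have $\sigma(r)\le\sigma(s)+C\e$ for a.e.\ $s$ between $1$ and $r$. We integrate in $s$ and use $\int_{1/2}^{3/2}\sigma\le C\alpha$ to get $|r-1|\,\sigma(r)\le C(\alpha+\e)$. Consequently
\begin{equation}\label{e:sigma}
\int_{1/2}^{3/2}|r-1|\,\sigma(r)^2\,dr\le C\alpha(\alpha+\e).
\end{equation}

\medskip
\noindent\textbf{Step 3:} conclusion.
In polar coordinates, \eqref{e:far}--\eqref{e:sigma} yield
\[
\m\le C\alpha^{1/n}\e+C\int_{1/2}^{3/2}|r-1|\,\sigma(r)\,dr
\le C\Big(\alpha^{1/n}+\eps^{1/(n-1)}+\frac\alpha\eps\Big)\e+\frac{C\alpha^2}\eps,
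\]
with $C$ independent of $\eps$. Recall from \eqref{e:excess} that $\e\le\delta+C\m$. Choosing first $\eps$ and then $\alpha_0$ small, depending only on $n$, we absorb the multiple of $\m$ into the left-hand side.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} M. Cicalese and G. P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. \textbf{206} (2012), 617--643.

\bibitem{DPHV} G. De Philippis, J. Hirsch and G. Vescovo, \emph{Regularity of minimizers for a model of charged droplets}, arXiv:1901.02546.

\bibitem{FiMP} A. Figalli, F. Maggi and A. Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. \textbf{182} (2010), 167--211.

\bibitem{FJ} N. Fusco and V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 925--937.

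\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. \textbf{168} (2008), 941--980.

\bibitem{GNR} M. Goldman, M. Novaga and B. Ruffini, \emph{Existence and stability for a non-local isoperimetric model of charged liquid drops}, Arch. Ration. Mech. Anal. \textbf{217} (2015), 1--36.

\bibitem{HL} S. Hensel and T. Laux, \emph{The quantitative isoperimetric inequality: A calibration argument}, arXiv:2606.17172.

\bibitem{J} V. Julin, \emph{Isoperimetric problem with a Coulomb repulsive term}, Indiana Univ. Math. J. \textbf{63} (2014), 77--89; arXiv:1207.0715.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{MV} E. Mukoseeva and G. Vescovo, \emph{Minimality of the ball for a model of charged liquid droplets}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{40} (2023), 457--509; arXiv:1912.07092.

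\bibitem{MN} C. B. Muratov and M. Novaga, \emph{On well-posedness of variational models of charged drops}, Proc. R. Soc. A \textbf{472} (2016), 20150808.

\end{thebibliography}

\end{document}
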